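\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Simplicial volume of fillings]{Simplicial volume of fillings of hyperbolic manifolds: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujiwara and Manning proved that every $2\pi$--filling of a finite
volume hyperbolic $n$--manifold $V$ with torus cusps has simplicial
volume in the interval $(0,\Vol(V)/v_n]$.  We give a short proof of
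both bounds which works directly with finite singular chains.  It uses
no bounded cohomology, relative hyperbolicity, residual finiteness or
proportionality theorem.  The lower bound comes from a Jacobian
estimate on a single hyperbolic ball, and does not depend on the
filling.  The upper bound comes from averaging a regular simplex over
a large compact part of $V$.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Gromov and Thurston \cite{Gr,Th}, a closed hyperbolic
$n$--manifold has simplicial volume equal to its volume divided by
$v_n$, the volume of the regular ideal simplex in $\bH^n$.  Thurston
used this to show that hyperbolic Dehn filling in dimension $3$
decreases volume \cite[6.5]{Th}.  This note is about the higher
dimensional fillings introduced by Fujiwara and Manning in \cite{FM1}.
These are in general not manifolds.

Let $n\geq 2$, and let $M$ be a compact connected $n$--manifold,
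bounded by tori, whose interior $V$ carries a complete hyperbolic
metric of finite volume.  Cutting $V$ along disjoint horospherical
cross-sections of the cusps leaves a copy $\overline{M}\subset V$ of
$M$, bounded by flat tori $N_1,\ldots,N_m$.

\begin{definition}\label{d:filling}
Choose in each $N_i$ a totally geodesic torus $T_i$ of positive
dimension.  The \emph{filling} $M(T_1,\ldots,T_m)$ is obtained from
$\overline{M}$ by collapsing each translate of $T_i$ in $N_i$ to a
point.  It is a \emph{$2\pi$--filling} if each $T_i$ has injectivity
radius greater than $\pi$.
\end{definition}

A filling has a fundamental class, and so a simplicial volume (see
Subsection \ref{ss:norms}).  We give a new proof of the main theorem
of \cite{FM2}.

\begin{theorem}[Fujiwara--Manning]\label{t:main}
Every $2\pi$--filling of $M$ satisfies
\[ 0<\|M(T_1,\ldots,T_m)\|\leq \frac{\Vol(V)}{v_n}. \]
\end{theorem}

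The existing proofs rest on the following results.
\begin{itemize}
\item For the lower bound, \cite{FM2} uses that the universal cover of
the filling is CAT$(0)$ with isolated flats \cite{FM1}.  The
fundamental group is then relatively hyperbolic by Hruska--Kleiner
\cite{HK}, and the Mineyev--Yaman theorem \cite{MY} (see also
\cite{Fr}) provides a bounded representative of the top cohomology
class.  Petrosyan and Sun \cite{PS} extended the theorem to group
theoretic Dehn fillings, again using bounded cohomology.

\item For the upper bound, \cite{FM2} shrinks the boundary of an
arbitrary efficient cycle using residual finiteness and reduced
lattice bases.  Bucher, Burger, Frigerio, Iozzi, Pagliantini and
Pozzetti \cite{BBFIPP} replaced this by a short deduction from their
isometry theorem for bounded cohomology relative to amenable subspaces
(see also \cite{KK}).  Both arguments give the bound
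$\|M,\partial M\|$, and both then need the proportionality theorem
$\|M,\partial M\|=\Vol(V)/v_n$ for cusped manifolds
\cite{Ku,FP,FM2}.
\end{itemize}

We use none of these results.  Apart from basic facts about CAT$(0)$
spaces \cite{BH}, we need only Haar measure and the calculus of
Lipschitz maps.  The argument also gives an explicit positive lower
bound which is independent of the $T_i$ (Proposition
\ref{p:lower}); in \cite{FM2} uniformity was noted for the CAT$(-1)$
fillings.

For the lower bound we put a locally CAT$(0)$ metric on the filling,
straighten simplices using barycenters, and bound their Jacobians over
one hyperbolic ball.  The closest earlier work is that of Connell and
Wang \cite{CW}, who showed in this way that a closed nonpositively
curved Riemannian manifold with a point of negative curvature has
positive simplicial volume.  This covers the fillings in which every
$T_i$ is a circle.  Following Besson--Courtois--Gallot \cite{BCG} and
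Lafont--Schmidt \cite{LS}, they take barycenters of Patterson--Sullivan
measures and differentiate an implicit equation, which requires a
smooth metric.  We take barycenters of the vertices themselves, as in
Kleiner \cite{Kl}, but with $\sqrt{1+d^2}$ in place of $d^2$.  A
one-sided estimate on distance functions then replaces the
differentiation, and the singular set plays no role.

For the upper bound we return to an observation of Thurston
\cite[6.5.4]{Th}, made for measure chains in dimension $3$: a smeared
simplex, cut off deep in the cusps, already has small boundary.  We
make this chain finite by rounding its vertices, as in
\cite[C.4]{BP} and \cite{FP}, and close it up with an average of
cones.

\subsection{Outline}
Section \ref{s:lower} fixes the definitions and proves the lower
bound.  In Section \ref{s:main} we prove the upper bound; this is
independent of Subsections \ref{ss:straight} and \ref{ss:jac}, and
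applies to all fillings.  Appendix \ref{a:metric} contains the
construction of the metric, which is the only use of the $2\pi$
condition when $n\geq 3$.

\section{Simplicial volume and barycenters}\label{s:lower}

\subsection{Gromov norms}\label{ss:norms}
All chains are finite real singular chains, and $\|\cdot\|_1$ is the
sum of the absolute values of the coefficients.  Write
$X=M(T_1,\ldots,T_m)$, and let $Z\subset X$ be the image of
$\partial\overline{M}$.  It is a disjoint union of tori of dimension
at most $n-2$.  Hence $H_n(Z)=H_{n-1}(Z)=0$, and
\begin{equation}\label{e:iso}
 H_n(X)\longrightarrow H_n(X,Z)\quad\mbox{is an isomorphism.}
\end{equation}
If $M$ is oriented, the \emph{fundamental class} $[X]\in H_n(X)$ is
the class which corresponds under \eqref{e:iso} to the image of
$[\overline{M},\partial\overline{M}]$.  The \emph{simplicial volume}
$\|X\|$ is the infimum of $\|z\|_1$ over all cycles $z$ representing
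$[X]$.

If $M$ is not orientable, each $N_i$ lifts to the orientation cover of
$M$.  Filling that cover along the lifts of the $T_i$ gives a double
cover $X'$ of $X$, and as usual $\|X\|$ means $\frac12\|X'\|$.  Theorem
\ref{t:main} for $X'$ implies it for $X$, so from now on $M$ is
oriented.

\subsection{Straightening}\label{ss:straight}
For the rest of this section $X$ is a $2\pi$--filling.  The following
is part of the main theorem of \cite{FM1}, and we prove it in Appendix
\ref{a:metric}.

\begin{lemma}\label{l:metric}
There is a locally CAT$(0)$ length metric on $X$, Riemannian on
$X\smallsetminus Z$, such that the Riemannian manifold
$X\smallsetminus Z$ contains a copy of $\overline{M}$ with its
hyperbolic metric.
\end{lemma}

By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the universal cover
$\tilde{X}$ is a proper CAT$(0)$ space.  For $x\in\tilde{X}$ put
\[ f_x(y)=\sqrt{1+d(x,y)^2}. \]
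Given $x_0,\ldots,x_k\in\tilde{X}$ and a point $t=(t_0,\ldots,t_k)$ of
the standard simplex $\Delta^k$, put $F_t=\sum_i t_if_{x_i}$.

\begin{lemma}\label{l:bary}
The function $F_t$ attains its minimum at exactly one point, and this
point is a Lipschitz function of $t$.
\end{lemma}
\begin{proof}
Let $D=\max d(x_i,x_j)$.  We have $F_t(x_0)\leq 1+D$ and
$F_t(y)\geq d(x_0,y)-D$.  So $F_t$ attains its minimum, and all
minimum points lie within $2D+1$ of $x_0$.  The function
$\sqrt{1+|p|^2}$ on $\bR^2$ has positive definite Hessian, so it is
uniformly convex on the disk of radius $3D+1$.  By the CAT$(0)$
inequality there is therefore a $\kappa=\kappa(D)>0$ such that, for
$y,y'$ within $2D+1$ of $x_0$ and with midpoint $y''$,
\[ F_t(y'')\leq \tfrac12\big(F_t(y)+F_t(y')\big)-\kappa\, d(y,y')^2 .\]
Suppose that $y$ minimizes $F_t$ and $y'$ minimizes $F_{t'}$.  Then
$F_t(y)\leq F_t(y'')$ and $F_{t'}(y')\leq F_{t'}(y)$.  Since each
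$f_{x_i}$ is $1$--Lipschitz,
\[ 2\kappa\, d(y,y')^2\leq F_t(y')-F_t(y)
 \leq \sum_i(t_i-t_i')\big(f_{x_i}(y')-f_{x_i}(y)\big)
 \leq \|t-t'\|_1\, d(y,y'). \]
This proves both statements.
\end{proof}

Let $[x_0,\ldots,x_k]\co\Delta^k\to\tilde{X}$ be the map sending $t$
to the minimum point of $F_t$.  Its $j$th face is
$[x_0,\ldots,\hat{x}_j,\ldots,x_k]$, and the construction commutes
with isometries.

Fix a point $o$ and a radius $\rho>0$ so that the ball $B(o,4\rho)$ is
an embedded hyperbolic ball in the interior of $\overline{M}\subset X$.
Let $B=B(o,\rho)$, let $\tilde{B}\subset\tilde{X}$ be its preimage,
and fix $x_*\in X$ with $d(o,x_*)=3\rho$.  We call a simplex of $X$
\emph{straight} if it is the projection of some $[x_0,\ldots,x_k]$ in
which every $x_i$ is a lift of $x_*$.

Choose a $\pi_1X$--equivariant function $\nu$ from $\tilde{X}$ to the
set of lifts of $x_*$.  To straighten a singular simplex of $X$, lift
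it, replace the lift by $[\nu(y_0),\ldots,\nu(y_k)]$, where the $y_i$
are its vertices, and project.  This defines a chain map which does
not increase $\|\cdot\|_1$.  It is chain homotopic to the identity,
because the geodesic homotopies between the old and new lifts are
equivariant and compatible with faces.  So $\|X\|$ can be computed
using straight simplices only.

\subsection{The Jacobian estimate}\label{ss:jac}
Put
\[ c=\frac{\rho\tanh\rho}{2\sqrt{1+\rho^2}} . \]
A distance function on $\tilde{X}$ need not be smooth on $\tilde{B}$,
since geodesics may run through the singular set.  The next lemma is
an adequate substitute.

\begin{lemma}\label{l:support}
Let $x$ be a lift of $x_*$, let $y\in\tilde{B}$, and let $u$ be the
unit vector at $y$ pointing away from $x$.  Then $f_x$ is
differentiable at $y$ with gradient $au$, where $0<a<1$, and as
$w\to 0$ in $T_y\tilde{B}$,
\[ f_x(\exp_y w)-f_x(y)\geq a\langle u,w\rangle
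 +c\big(|w|^2-\langle u,w\rangle^2\big)+O(|w|^3). \]
\end{lemma}
\begin{proof}
We have $d(x,y)>2\rho$.  Local geodesics in $\tilde{X}$ are geodesics
\cite[II.1.4]{BH}, so $B(y,3\rho)$ is isometric to a ball in $\bH^n$.
Let $p\in[y,x]$ be the point at distance $\rho$ from $y$, and let
$\Pi$ be the hyperplane of this ball which is orthogonal to $[y,x]$ at
$p$.

Geodesics vary continuously with their endpoints, so for $y'$ near $y$
the segment $[y',x]$ crosses $\Pi$ at some point $p'$.  Either $p'=p$
or the triangle $xpp'$ has a right angle at $p$.  In both cases
$d(x,p')\geq d(x,p)$, since angles in a CAT$(0)$ space are at most
their comparison angles \cite[II.1.7]{BH}.  Therefore
\[ d(x,p)+d(\Pi,y')\ \leq\ d(x,y')\ \leq\ d(x,p)+d(p,y'). \]
The two outer expressions are smooth functions of $y'$, computed in
$\bH^n$.  At $y$ both have value $d(x,y)$ and gradient $u$, so
$d(x,\cdot)$ is differentiable at $y$ with gradient $u$.  The Hessian
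of $d(\Pi,\cdot)$ at $y$ is
$\tanh\rho\,(|w|^2-\langle u,w\rangle^2)$.

Now let $\phi(s)=\sqrt{1+s^2}$ and $a=\phi'(d(x,y))$, so that
$\phi'(\rho)<a<1$.  As $\phi$ is convex,
$f_x(y')-f_x(y)\geq a\,(d(x,y')-d(x,y))$.  The lemma follows, since
$c=\frac12\phi'(\rho)\tanh\rho$.
\end{proof}

Give the interior of $\Delta^n$ the Riemannian metric
$|\xi|_t^2=\sum_i\xi_i^2/t_i$.  The map
$t\mapsto(2\sqrt{t_0},\ldots,2\sqrt{t_n})$ is an isometry onto an
orthant of the sphere of radius $2$, so the total volume is
$\frac12\Vol(S^n)$.

\begin{lemma}\label{l:jacobian}
Suppose $n\geq 3$, and let $\sigma=[x_0,\ldots,x_n]$, where the $x_i$
are lifts of $x_*$.  Let $t$ be an interior point of $\Delta^n$ such
that $\sigma(t)\in\tilde{B}$ and $\sigma$ is differentiable at $t$.
Then $|\det d\sigma_t|\leq 2^{n-1}c^{-n}$.
\end{lemma}
\begin{proof}
Write $y=\sigma(t)$ and $L=d\sigma_t$.  We may assume that $L$ is
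invertible.  Let $a_iu_i$ be the gradient of $f_{x_i}$ at $y$, as in
Lemma \ref{l:support}.  Since $y$ minimizes $F_t$, we have
$\sum_i t_ia_iu_i=0$.  For $\xi\in T_t\Delta^n$ and
$w\in T_y\tilde{B}$ define
\[ U\xi=\sum_i\xi_ia_iu_i,\qquad
   Aw=\sum_i t_i\langle u_i,w\rangle u_i,\qquad Q=I-A. \]
The operator $A$ is symmetric, positive semidefinite and of trace $1$.
Let $\lambda_1\geq\cdots\geq\lambda_n$ be its eigenvalues.

Put $t'=t+\epsilon\xi$.  Then $\sigma(t')=\exp_y w$, with
$w=\epsilon L\xi+o(\epsilon)$.  This point minimizes $F_{t'}$, so
Lemma \ref{l:support} gives
\[ 0\geq F_{t'}(\exp_y w)-F_{t'}(y)\geq
 \epsilon\langle U\xi,w\rangle
 +c\sum_i t_i'\big(|w|^2-\langle u_i,w\rangle^2\big)+O(\epsilon^3). \]
Divide by $\epsilon^2$ and let $\epsilon\to 0$.  In terms of
$W=-UL^{-1}$, the result is
\begin{equation}\label{e:key}
 \langle Ww,w\rangle\geq c\,\langle Qw,w\rangle
 \qquad\mbox{for all }w\in T_y\tilde{B}.
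\end{equation}

If $\lambda_1$ were $1$, the $u_i$ would lie on one line, and
\eqref{e:key} would fail for $w\neq 0$ orthogonal to that line.  So
$Q$ is positive definite.  By \eqref{e:key}, the operator
$Q^{-1/2}WQ^{-1/2}$ multiplies the length of every vector by at least
$c$, and so $|\det W|\geq c^n\det Q$.  On the other hand, the
Cauchy--Schwarz inequality gives
$\langle U\xi,w\rangle^2\leq|\xi|_t^2\,\langle Aw,w\rangle$.  Thus
$UU^*\leq A$, and $|\det U|\leq\sqrt{\det A}$.  Together these give
\[ |\det L|=\frac{|\det U|}{|\det W|}
   \leq c^{-n}\,\frac{\sqrt{\det A}}{\det(I-A)} . \]
The last fraction is the one familiar from \cite{BCG}, and a crude
bound is enough.  Since $n\geq 3$, we have
$\sqrt{\det A}\leq\sqrt{\lambda_2\lambda_3}\leq\lambda_2\leq
1-\lambda_1$.  Since $\lambda_j\leq\frac12$ for $j\geq 2$, we have
$\det(I-A)\geq 2^{1-n}(1-\lambda_1)$.
\end{proof}

\begin{proposition}\label{p:lower}
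Every $2\pi$--filling $X$ has $\|X\|>0$.  If $n\geq 3$, then
\[ \|X\|\geq\frac{c^n\,\Vol(B)}{2^{n-2}\,\Vol(S^n)}, \]
and the right hand side depends only on $n$ and $\rho$.
\end{proposition}
\begin{proof}
Suppose $n\geq 3$.  Let $\chi\co B\to[0,1]$ be smooth with compact
support, and let $\omega=\chi\,\dvol$, extended by zero to $X$.  By
Rademacher's theorem and Lemma \ref{l:jacobian}, every straight
$n$--simplex $\sigma$ satisfies
\[ \Big|\int_\sigma\omega\Big|\leq
   2^{n-1}c^{-n}\cdot\tfrac12\Vol(S^n). \]
Let $z$ be a cycle of straight simplices representing $[X]$.
Collapsing the complement of $B$ gives a Lipschitz map $X\to S^n$ of
degree one, under which $\omega$ is the pullback of a smooth form.
Stokes' theorem holds for Lipschitz chains in $S^n$, so
$\int_z\omega=\int_B\omega$.  Hence
\[ \int_B\chi\,\dvol\leq 2^{n-2}c^{-n}\,\Vol(S^n)\,\|z\|_1 . \]
Take the infimum over $z$ and the supremum over $\chi$.

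Suppose $n=2$.  Then each $T_i=N_i$ is a horocycle of length greater
than $2\pi$, so it cuts off a cusp of area greater than $2\pi$.  By
Gauss--Bonnet, the closed surface $X$ has Euler characteristic
$m-\Vol(V)/2\pi<0$, and so admits a hyperbolic metric.  Geodesic
triangles in that metric have area less than $\pi$, so geodesic
straightening gives $\|X\|\geq\mathrm{Area}(X)/\pi>0$.
\end{proof}

\section{Main result}\label{s:main}
We now prove the upper bound, and with it Theorem \ref{t:main}.  We
construct an efficient relative cycle in $V$ with small boundary, and
cap off that boundary in the tori $Z$.

The first lemma is the uniform boundary condition for tori
\cite{MM}; compare \cite[6.5.1]{Th}.  The proof is a F{\o}lner
argument of the kind used by Fauser and L\"oh \cite{FL}.

\begin{lemma}\label{l:torus}
Let $b$ be a null-homologous $k$--cycle in $\bR^d/\bZ^d$, where
$k\geq 1$, and let $\epsilon>0$.  Then $b=\partial e$ for some chain
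$e$ with $\|e\|_1\leq\|b\|_1+\epsilon$.
\end{lemma}
\begin{proof}
Let $\pi\co\bR^d\to\bR^d/\bZ^d$ be the projection.  For a singular
simplex $\tau$ in $\bR^d$ and a point $x$, let $x*\tau$ be the affine
cone on $\tau$ with apex $x$.  Extended linearly, this satisfies
$\partial(x*z)=z$ for every $k$--cycle $z$.

Choose a chain bounded by $b$, lift it to $\bR^d$ simplex by simplex,
and let $z$ be the boundary of the lift.  Then $z$ is a cycle with
$\pi_\sharp z=b$.  Also lift $b$ to a chain $\tilde{b}$ of the same
norm.  Since $z-\tilde{b}$ projects to zero, there is a finite
expression
\[ z=\tilde{b}+\sum_j a_j\big(\tau_j-(\tau_j+\gamma_j)\big),
   \qquad a_j\in\bR,\quad\gamma_j\in\bZ^d. \]
Let $E=\{1,\ldots,l\}^d$ and
$e=|E|^{-1}\sum_{x\in E}\pi_\sharp(x*z)$.  Then $\partial e=b$.  The
cones $x*(\tau_j+\gamma_j)$ and $(x-\gamma_j)*\tau_j$ have the same
projection, so
\[ \|e\|_1\leq\|b\|_1+
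   \sum_j|a_j|\,\frac{|E\,\triangle\,(E-\gamma_j)|}{|E|}. \]
The sum tends to zero as $l\to\infty$.
\end{proof}

Let $C$ be the closure of $V\smallsetminus\overline{M}$, the union of
the cusp neighborhoods.

\begin{proposition}\label{p:smear}
For every $\epsilon>0$, the fundamental class in $H_n(V,C)$ is
represented by a relative cycle $z$ with
\[ \|z\|_1\leq\frac{\Vol(V)}{v_n}+\epsilon
   \qquad\mbox{and}\qquad\|\partial z\|_1\leq\epsilon. \]
\end{proposition}
\begin{proof}
Write $V=\Gamma\backslash\bH^n$, and let $G$ be the full isometry
group of $\bH^n$.  Put $\sgn(g)=\pm1$ according to whether $g\in G$
preserves or reverses orientation.  For $s\geq 0$ let $V_s$ be the
closed $s$--neighborhood of $\overline{M}$ in $V$.  Geodesic simplices
will be parametrized linearly in the hyperboloid model.

Fix $0<v<v_n$.  Choose a positively oriented compact regular simplex
of volume greater than $v$, with vertices $p_0,\ldots,p_n$.  Choose
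$\delta>0$ so that, whenever each vertex is moved by at most $\delta$,
the simplex stays positively oriented and of volume greater than $v$.
Let $R=d(p_0,p_1)+\delta$.

Choose a $\Gamma$--equivariant Borel map $r\co\bH^n\to\bH^n$ which
moves points by at most $\delta$ and takes finitely many values on
each bounded set.  (Partition $V$ into a locally finite family of
Borel sets, each inside an embedded ball of radius at most $\delta$,
send each set to the center of its ball, and lift.)  For
$g\in\Gamma\backslash G$, let $x(g)\in V$ be the projection of $gp_0$,
and let $\sigma_g$ be the projection to $V$ of the geodesic simplex
with vertices $r(gp_0),\ldots,r(gp_n)$.  Then $\sigma_g$ has
orientation $\sgn(g)$, has volume greater than $v$, and lies within
distance $R$ of $x(g)$.

Since $G$ is unimodular, $\Gamma\backslash G$ has a right invariant
measure $\mu$.  We scale it so that $x_*\mu$ is the volume measure of
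$V$.  For $s>3R$ let $K=x^{-1}(V_s)$, and set
\[ z_s=\int_K\sgn(g)\,\sigma_g\,d\mu(g). \]
As $K$ is compact, only finitely many different simplices occur.  So
$z_s$ is an ordinary singular chain, and $\|z_s\|_1\leq\Vol(V)$.

We first compute $\partial z_s$.  Let $\theta_j\in G$ be the
reflection fixing all the $p_i$ with $i\neq j$.  The involution
$g\mapsto g\theta_j$ preserves $\mu$, reverses $\sgn$, and does not
change the $j$th face $\partial_j\sigma_g$.  So the $j$th faces cancel
over $K\cap K\theta_j$.  For $j\geq 1$ this set is all of $K$, because
$\theta_j$ fixes $p_0$.  Therefore
\[ \partial z_s=\int_{K\smallsetminus K\theta_0}
   \sgn(g)\,\partial_0\sigma_g\,d\mu(g). \]
For $g$ in the domain of this integral, $x(g\theta_0)\notin V_s$.
This has two consequences.  First,
\begin{equation}\label{e:boundary}
 \|\partial z_s\|_1\leq\Vol(V\smallsetminus V_s).
\end{equation}
Second, the face $\partial_0\sigma_g=\partial_0\sigma_{g\theta_0}$
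misses $V_{s-R}$.  So $z_s$ represents a multiple $\lambda_s$ of the
fundamental class in $H_n(V,V\smallsetminus V_{s-R})$, and hence the
same multiple in $H_n(V,C)$.

To estimate $\lambda_s$, let $\chi\co V\to[0,1]$ be smooth, equal to
$1$ on $V_{s-2R}$, and supported in the interior of $V_{s-R}$.  The
number $\sgn(g)\int_{\sigma_g}\chi\,\dvol$ is never negative, and it
exceeds $v$ when $x(g)\in V_{s-3R}$.  Thus
\[ \lambda_s\int_V\chi\,\dvol=\int_{z_s}\chi\,\dvol
   \geq v\,\Vol(V_{s-3R}), \]
and it follows that $\liminf_{s\to\infty}\lambda_s\geq v$.  By
\eqref{e:boundary}, $\|\partial z_s\|_1\to 0$ as $s\to\infty$.  So
$z=z_s/\lambda_s$ is as required, provided we take $v$ close to $v_n$
and then $s$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bound is Proposition \ref{p:lower}.  For the upper bound,
let $q\co(V,C)\to(X,Z)$ be the map which retracts each cusp onto its
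boundary torus and then collapses as in Definition \ref{d:filling}.
Given $\epsilon>0$, take $z$ from Proposition \ref{p:smear}.

The chain $q_\sharp\partial z$ is an $(n-1)$--cycle in $Z$ of norm at
most $\epsilon$, and $H_{n-1}(Z)=0$.  Applying Lemma \ref{l:torus} in
each component of $Z$, we find a chain $e$ in $Z$ with
$\partial e=q_\sharp\partial z$ and $\|e\|_1\leq 2\epsilon$.  The
cycle $q_\sharp z-e$ has the same image in $H_n(X,Z)$ as $[X]$, so by
\eqref{e:iso} it represents $[X]$.  Hence
\[ \|X\|\leq\|z\|_1+\|e\|_1\leq\frac{\Vol(V)}{v_n}+3\epsilon \]
for every $\epsilon>0$.
\end{proof}

\appendix
\section{A nonpositively curved metric}\label{a:metric}
Here we prove Lemma \ref{l:metric}.  The construction is the warped
product of the Gromov--Thurston $2\pi$ theorem, as developed in
\cite{Sc,MS,FM1}.  It is short because we do not need to control the
flats.

\begin{proof}[Proof of Lemma \ref{l:metric}]
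Using a collar, identify $X$ with the union of $\overline{M}$ and the
mapping cylinders of the collapsing maps $N_i\to Z$.  We treat one
cylinder, and write $N=N_i$ and $T=T_i$.  The cylinder is
$[0,b]\times N$, with the translates of $T$ collapsed in
$\{0\}\times N$, and with $\{b\}\times N$ glued to $\overline{M}$.
Split the flat metric of $N$ as $g_1+g_2$, where $g_1$ is the part
tangent to the translates of $T$ and $g_2$ is the part orthogonal to
them.

By the $2\pi$ condition there is a $\lambda\in(0,1)$ such that the
rescaled torus $\lambda T$ has injectivity radius at least $\pi$.
Take $1<b<1/\lambda$.  Choose smooth convex functions $\alpha,\beta$
on $[0,b]$ with
\[ \alpha(r)=\lambda r,\quad\beta(r)=\tfrac12\quad\mbox{near }0,
   \qquad\alpha(r)=\beta(r)=e^{r-b}\quad\mbox{near }b. \]
They exist because in each case the slope of the chord lies strictly
between the slopes at the ends: $\lambda<\frac1b<1$ and
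$0<\frac1{2b}<1$.  Both functions are nondecreasing.  On
$(0,b]\times N$ put the metric
\[ dr^2+\alpha(r)^2g_1+\beta(r)^2g_2. \]
It joins smoothly to the hyperbolic metric on $\overline{M}$.  Doing
this for every cylinder gives a Riemannian metric on
$X\smallsetminus Z$, whose completion is a length metric on $X$.

Locally the displayed metric is $dr^2+\sum_j\gamma_j(r)^2dx_j^2$, with
each $\gamma_j$ equal to $\alpha$ or $\beta$.  The curvature operator
of such a metric is diagonal in the coordinate bivectors, and the
coordinate planes have sectional curvatures $-\gamma_j''/\gamma_j$ and
$-\gamma_j'\gamma_l'/(\gamma_j\gamma_l)$.  So all sectional curvatures
are nonpositive, and $X\smallsetminus Z$ is locally CAT$(0)$
\cite[II.1A.6]{BH}.

Over a small ball $O$ in the space of translates of $T$, the torus $N$
is a Riemannian product $T\times O$.  Near a point of $Z$, therefore,
$X$ is locally isometric to the product of a Euclidean space with the
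Euclidean cone on $\lambda T$.  The torus $\lambda T$ is compact and
locally CAT$(1)$, and has no closed geodesic of length less than
$2\pi$, so it is CAT$(1)$ \cite[II.4.16]{BH}.  The Euclidean cone on a
CAT$(1)$ space is CAT$(0)$ \cite[II.3.14]{BH}, and so is its product
with a Euclidean space.  Thus $X$ is also locally CAT$(0)$ along $Z$.
\end{proof}

\end{document}
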